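\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\parskip\medskipamount

\newcommand{\K}{\mathbb{K}}
\newcommand{\Oct}{\mathscr{O}}
\newcommand{\MS}{\mathscr{M}}
\newcommand{\DP}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dir}{\operatorname{Dir}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Convex generalised polygons in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generalised polygon is Moufang precisely when it is a convex subspace of a thick irreducible spherical building of rank at least $3$, and that its root elations then extend to that building. We also disprove a conjecture of Petit and Van Maldeghem: over every infinite field, some non-Moufang generalised octagon has a pseudo-isometric, non-polarised embedding in a metasymplectic space.
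\end{abstract}

\maketitle

\section{Introduction}

A projective plane inside a projective $3$-space satisfies the theorem of Desargues, and therefore has many collineations. Tits extended this principle by showing that thick irreducible spherical buildings of rank at least $3$ are Moufang, and with them their irreducible residues of rank $2$ \cite{Tits74,Tits77}. An arbitrary building of rank $2$, that is, a generalised polygon, can be very far from Moufang. The Moufang ones were classified by Tits and Weiss \cite{TW}, and many of them, including all hexagons and octagons, are not residues of spherical buildings of higher rank. They lie in such buildings in a subtler way, for instance as the structure fixed by a Galois group, a triality or a polarity.

One would like to know whether this position is what makes them Moufang. The question has been approached one kind of embedding at a time. Quadrangles in projective spaces were treated by Buekenhout and Lef\`evre \cite{BL}, Dienst \cite{Dienst}, and Steinbach and Van Maldeghem \cite{SVM}. In metasymplectic spaces, the geometries of type $\mathsf{F_4}$, Struyve \cite{Struyve} dealt with quadrangles, and Petit and Van Maldeghem with hexagons \cite{PVMhex}. Recently the latter authors, building on work of Rijpert, characterised the natural embeddings of the Ree-Tits octagons as the full embeddings that are \emph{pseudo-isometric}, \emph{polarised} and \emph{dense} \cite{PVM}. They conjecture that the first of these conditions implies the second.

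In this paper we give one answer for all polygons and all ambient buildings. Every spherical building carries a metric in which its apartments are unit spheres. We call an embedding \emph{convex} if it preserves this metric. Vertices need not go to vertices, lines need not be full, and no automorphism is given in advance. For a polygon, convexity can be checked on paths of length $2$ (Lemma~\ref{Lem:Local}).

\begin{thmx}\label{A}
Let $\Gamma$ be a thick irreducible spherical building of rank at least $2$, convexly embedded in a Moufang spherical building $\Delta$. Then $\Gamma$ is Moufang, and each root elation of $\Gamma$ extends to an automorphism of $\Delta$. The extensions can be chosen to generate a central extension of the little projective group of $\Gamma$.
\end{thmx}

Besides residues, two general cases were known. Fixed point buildings of descent groups are Moufang by M\"uhlherr, Petersson and Weiss \cite{MPW}. The case where $\Gamma$ and $\Delta$ have equal rank is due to Kleiner and Leeb \cite[Section~3]{KL06}, who state it for boundaries of symmetric spaces. Our proof follows their plan of intersecting $\Gamma$ with its preimage under a candidate elation. In equal rank the candidate is a root elation of $\Delta$. In smaller rank, which is the situation in the embedding problems above, a root of $\Gamma$ is not a root of $\Delta$ and the chambers of $\Gamma$ may cross walls of $\Delta$. We find the candidate in a unipotent radical instead (Lemma~\ref{Lem:Slide}). The proof is short and uses no classification.

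Combining Theorem~\ref{A} with the known constructions of the Moufang polygons gives a description of these polygons in which no group is mentioned.

\begin{thmx}\label{B}
A generalised polygon is Moufang if, and only if, it has a convex embedding in a thick irreducible spherical building of rank at least $3$.
\end{thmx}

Among the consequences are a criterion for the Moufang property in terms of linear algebra, and Moufang theorems for hexagons and octagons whose embeddings need not be full (Corollaries~\ref{Cor:Linear}--\ref{Cor:Oct}).

It is tempting to replace convexity by the requirement that mutual positions of points be preserved. Our last result shows that this fails, and it refutes the conjecture from \cite[Section~4]{PVM} mentioned above.

\begin{thmx}\label{C}
Let $\K$ be an infinite field. The metasymplectic space $\mathsf{F_{4,4}}(\K)$ contains a fully embedded generalised octagon $\Oct$ such that
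\begin{itemize}
\item the embedding is pseudo-isometric,
\item the embedding is not polarised,
\item $\Oct$ is not Moufang.
\end{itemize}
\end{thmx}

We show that these examples have no finite analogue. We do not decide the conjecture for finite metasymplectic spaces.

\textbf{Structure of the paper}\\
Section~\ref{Sec:Background} collects the facts on buildings that we use. In Section~\ref{Sec:Convex} (Theorem~\ref{Thm:Elation}) we construct elations of a convexly embedded building. In Section~\ref{Sec:DPS} (Theorem~\ref{Thm:Free}) we determine the fields over which the dual polar space $\mathsf{DQ}(8,\K)$ contains an isometric full octagon. In Section~\ref{Sec:Main} we deduce Theorems~\ref{A}, \ref{B} and~\ref{C} and the corollaries.

\section{Background}\label{Sec:Background}

All buildings are thick and spherical, and groups act on the left.

\begin{definition}[\bf Generalised $n$-gon]
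For $n\ge3$, a \emph{generalised $n$-gon} is a point-line geometry whose incidence graph has diameter $n$, girth $2n$ and all valencies at least $3$. These graphs are the irreducible buildings of rank $2$.
\end{definition}

We write $|\Delta|$ for the metric realisation of a building $\Delta$, and $\angle$ for its metric; see \cite[Section~3]{KL97}. It is a $\mathrm{CAT}(1)$ space of diameter $\pi$. Apartments are unit spheres, roots are closed hemispheres bounded by walls, and any two chambers lie in an apartment. If $\Delta$ is irreducible of rank at least $2$, its chambers have diameter less than $\pi/2$. For a generalised $n$-gon, $|\Delta|$ is the incidence graph with edges of length $\pi/n$.

Points at distance $\pi$ are \emph{antipodal}. Other pairs of points are joined by a unique geodesic. A \emph{direction} at $p$ is a germ of geodesics leaving $p$.

\begin{lemma}[\bf Antipodes, {\cite[Section~3.6]{KL97}}]\label{Lem:Antipodes}
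Let $p$ be a point of $|\Delta|$.
\begin{itemize}
\item[$(i)$] Every apartment contains an antipode of $p$.
\item[$(ii)$] If $q$ is an antipode of $p$, then each direction at $p$ is the initial direction of exactly one geodesic from $p$ to $q$. The union of these geodesics contains every chamber through $p$.
\end{itemize}
\end{lemma}

\begin{definition}[\bf Moufang Building]
Let $\Delta$ be irreducible of rank at least $2$ and let $\gamma$ be a root. A \emph{root elation} for $\gamma$ is an automorphism that fixes pointwise every chamber having a panel in $\gamma$ but not in the boundary of $\gamma$. These form the \emph{root group} $U_\gamma$, which acts freely on the apartments containing $\gamma$. If all these actions are transitive, $\Delta$ is \emph{Moufang}. The group generated by the root groups is the \emph{little projective group}.
\end{definition}

By \cite{Tits77}, every irreducible building of rank at least $3$ is Moufang. For the next lemma see \cite[Chapter~11]{Weiss} and \cite[Chapter~24]{MPW}.

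\begin{lemma}[\bf Unipotent Radicals]\label{Lem:Radical}
Let $\Sigma$ be an apartment of a Moufang building.
\begin{itemize}
\item[$(i)$] For chambers $C,D$ of $\Sigma$, let $U(C,D)$ be generated by the groups $U_\gamma$, where $\gamma$ runs over the roots of $\Sigma$ containing $C$ but not $D$. If $E$ lies on a minimal gallery from $C$ to $D$, then $U(C,D)=U(C,E)\,U(E,D)$.
\item[$(ii)$] For a point $p\in\Sigma$, let $U_p$ be generated by the groups $U_\gamma$, where $\gamma$ runs over the roots of $\Sigma$ having $p$ in their interior. Then $U_p$ does not depend on $\Sigma$. It fixes every chamber through $p$ pointwise, hence every direction at $p$, and it is sharply transitive on the antipodes of $p$.
\end{itemize}
\end{lemma}

A \emph{metasymplectic space} is a building of type $\mathsf{F_4}$ whose vertices, read from one end of the diagram, are called \emph{points}, \emph{lines}, \emph{planes} and \emph{symps}. We write $\mathsf{F_{4,4}}(\K)$ for the one belonging to the Chevalley group $\mathsf{F_4}(\K)$ in which the points of an apartment are the directions of the short roots. Two points are \emph{collinear}, \emph{symplectic}, \emph{special} or \emph{opposite} when their distance is $\pi/3$, $\pi/2$, $2\pi/3$ or $\pi$, respectively. A symp contains no special pair, and it contains every point collinear to two of its non-collinear points.

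\begin{definition}[\bf Embedded Octagons, \cite{PVM}]
Let the points and lines of a generalised octagon $\Oct$ be points and lines of a metasymplectic space $\MS$. The embedding is \emph{full} if every point of $\MS$ on a line of $\Oct$ is a point of that line in $\Oct$. A full embedding is \emph{pseudo-isometric} if points at distance $1$, $2$, $3$, $4$ in the collinearity graph of $\Oct$ are collinear, symplectic, special, opposite, respectively. It is \emph{polarised} if the lines of $\Oct$ through any one point lie in a common symp.
\end{definition}

\section{Convex embeddings}\label{Sec:Convex}

\begin{definition}[\bf Convex Embedding]
A \emph{convex embedding} of a building $\Gamma$ in a building $\Delta$ is a distance-preserving map $|\Gamma|\to|\Delta|$.
\end{definition}

\begin{lemma}\label{Lem:Local}
Let $\Gamma$ be a generalised $n$-gon and let $x\mapsto\tilde x$ map its vertices to points of $|\Delta|$. Suppose that
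\begin{itemize}
\item $\angle(\tilde x,\tilde y)=\pi/n$ whenever $x$ and $y$ are adjacent,
\item for distinct neighbours $x,z$ of $y$, the geodesics from $\tilde y$ to $\tilde x$ and to $\tilde z$ make an angle $\pi$.
\end{itemize}
Then the map extends to a convex embedding.
\end{lemma}
\begin{proof}
Send edges to geodesics. A geodesic of $|\Gamma|$ has length at most $\pi$, and its image is a local geodesic. In a $\mathrm{CAT}(1)$ space such a path is a geodesic \cite[II.1.4]{BH}.
\end{proof}

Throughout the remainder of this section, $\Delta$ is Moufang and $\Gamma$ is irreducible of rank at least $2$ and convexly embedded in $\Delta$. We identify $|\Gamma|$ with its image $X$. Geodesics of $X$ are geodesics of $|\Delta|$, so the set $\Dir_pX$ of directions of $X$ at $p$ consists of directions of $|\Delta|$. The groups $U_p$ are always those of $\Delta$. We aim at the following statement.

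\begin{theorem}\label{Thm:Elation}
Let $A$ and $A'$ be apartments of $\Gamma$ containing a root $\alpha$ of $\Gamma$, and let $p$ be the centre of the hemisphere $\alpha$. Then some $u\in U_p$ satisfies $uX=X$ and $uA=A'$, and induces a root elation of $\Gamma$ for $\alpha$.
\end{theorem}

The first lemma concerns $\Delta$ alone.

\begin{lemma}\label{Lem:Slide}
Let $0<\angle(p,q)<\pi$ and let $r$ be an interior point of the geodesic from $p$ to $q$. If $u\in U_p$ fixes $q$, then $u\in U_r$.
\end{lemma}
\begin{proof}
We work in an apartment $\Sigma$ of $\Delta$ containing $p$ and $q$, with antipodal map $x\mapsto-x$. Let $C$ be a chamber of $\Sigma$ containing an initial piece of the geodesic from $p$ to $q$. Let $E$ and $D$ be the chambers of $\Sigma$ nearest to $C$ among those through $q$ and through $-p$, respectively.

A root containing $C$ fails to contain $D$ exactly when it fails to contain $-p$, that is, when $p$ is in its interior. Hence $U_p=U(C,D)$. Likewise, a root containing $C$ fails to contain $E$ exactly when it fails to contain $q$. Such a root has $p$ in its interior, because a root containing $C$ and having $p$ on its boundary contains the whole geodesic. So every wall separating $C$ from $E$ separates $C$ from $D$, and $E$ lies on a minimal gallery from $C$ to $D$.

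Write $u=u'u''$ with $u'\in U(C,E)$ and $u''\in U(E,D)$. A root containing $E$ but not $D$ contains $q$ and $C$. It therefore has $p$, and hence $r$, in its interior. Thus $u''$ fixes $q$ and lies in $U_r$. It follows that $u'$ fixes $q$. But the roots containing $C$ and not $E$ have $-q$ in their interior, so $u'\in U_{-q}$. This group acts freely on the antipodes of $-q$, whence $u'=1$.
\end{proof}

Let $g$ be an automorphism of $\Delta$ and put $Y=X\cap g^{-1}X$. We call a point $p\in Y$ \emph{good} (for $g$) if $g(\Dir_pX)\subseteq\Dir_{gp}X$. A chamber of $\Gamma$ is \emph{good} if it lies in $Y$ and all its points are good.

\begin{lemma}\label{Lem:Transport}
Let $p$ be good and let $q\in Y$ be antipodal to $p$. Then $Y$ contains all geodesics of $X$ from $p$ to $q$, and $q$ is good.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a geodesic. Then $g\sigma$ joins the antipodal points $gp,gq\in X$ and starts in a direction of $X$. By Lemma~\ref{Lem:Antipodes}$(ii)$ for $\Gamma$, some geodesic of $X$ joins these points and starts in that direction. By the same lemma for $\Delta$, it coincides with $g\sigma$. So $\sigma\subseteq Y$. Every direction of $X$ at $q$ lies along such a geodesic $\sigma$, and hence $q$ is good.
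\end{proof}

The next argument goes back to the rigidity theorem of Tits \cite[4.1.1]{Tits74}.

\begin{lemma}\label{Lem:Spread}
If $Y$ contains an apartment $A$ of $\Gamma$ and some chamber of $\Gamma$ is good, then $gX\subseteq X$.
\end{lemma}
\begin{proof}
Every point of $X$ has an antipode in $A\subseteq Y$. So Lemmas~\ref{Lem:Antipodes} and~\ref{Lem:Transport} give the following.
\begin{itemize}
\item[(a)] Every chamber of $\Gamma$ through a good point lies in $Y$.
\item[(b)] A chamber of $\Gamma$ that lies in $Y$ and is opposite a good chamber is good.
\end{itemize}
Let $c$ be a good chamber and let $c'$ share a panel $P$ with it. Choose a panel $Q$ of $A$ opposite $P$. Its points are good by Lemma~\ref{Lem:Transport}. Each chamber on $P$ is opposite all chambers on $Q$ but one. By thickness, some chamber $e$ on $Q$ is opposite both $c$ and $c'$. By (a), $e$ and $c'$ lie in $Y$. Applying (b) twice shows that $e$, and then $c'$, is good. As $\Gamma$ is gallery-connected, all chambers are good, and $Y=X$.
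\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{Thm:Elation}}]
Let $q\in A$ and $q'\in A'$ be the antipodes of $p$, and let $u\in U_p$ map $q$ to $q'$. Since $u$ fixes all directions at $p$, it maps each geodesic from $p$ to $q$ onto the geodesic from $p$ to $q'$ with the same initial direction. The spheres $A$ and $A'$ share $\alpha$, which is the ball of radius $\pi/2$ about $p$ in each of them. Hence $uA=A'$, and $u$ fixes $\alpha$ pointwise.

An interior point $r\ne p$ of $\alpha$ is an interior point of a geodesic from $p$ to the boundary of $\alpha$. By Lemma~\ref{Lem:Slide}, $u\in U_r$. So $u$ fixes every direction at every interior point of $\alpha$, and all these points are good for $u$ and for $u^{-1}$. A chamber of $A$ through $p$ has diameter less than $\pi/2$, so it lies in the interior of $\alpha$ and is good. Lemma~\ref{Lem:Spread}, applied to $u$ with $A$ and to $u^{-1}$ with $A'$, gives $uX=X$.

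Because $\Gamma$ is thick, the open chambers are the components of the set of points at which $X$ is locally isometric to a sphere. The isometry $u$ of $X$ is therefore an automorphism of $\Gamma$. It fixes all directions at the interior points of $\alpha$, so it fixes pointwise all chambers of $\Gamma$ through such points. Thus it is a root elation.
\end{proof}

\section{Isometric octagons in a dual polar space}\label{Sec:DPS}

Let $\K$ be a field. Give the vector space with basis $e_0,e_1,\dots,e_4,f_1,\dots,f_4$ the quadratic form
\[x_0e_0+\sum_{i=1}^4(x_ie_i+y_if_i)\longmapsto x_0^2+\sum_{i=1}^4x_iy_i.\]
A subspace is \emph{singular} if the form vanishes on it. In this section $\perp$ refers to the associated bilinear form.

The \emph{points} of the dual polar space $\DP=\mathsf{DQ}(8,\K)$ are the singular $4$-spaces and its \emph{lines} are the singular $3$-spaces. A point lies on a line if it contains it as a subspace. The distance in the collinearity graph is $d(v,w)=4-\dim(v\cap w)$. For a singular $1$-space $c$, the \emph{hex} $H_c$ is the set of points containing $c$. A singular vector perpendicular to a point belongs to it, and this yields the following familiar facts.
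\begin{itemize}
\item[(D1)] A line $N$ has a unique point nearest to a given point $w$. Its other points $v$ are one step further from $w$ and satisfy $v\cap w=N\cap w$.
\item[(D2)] Hexes are subspaces containing all shortest paths between their points. Two points share a hex if, and only if, their distance is at most $3$. A line $N$ meets $H_c$ precisely when $c\perp N$, and lies in $H_c$ precisely when $c\subseteq N$.
\item[(D3)] If $(v\cap p)+(w\cap p)=p$, then $d(v,w)=d(v,p)+d(p,w)$. (In this case $v\cap w$ is perpendicular to $p$, so is contained in $p$.)
\end{itemize}
Lines $N,N'$ are \emph{opposite} if $N\cap N'^\perp=0$, that is, if no hex contains one of them and meets the other. In that case the $c$ for which $H_c$ meets both lines form a conic in $(N+N')^\perp$.

\begin{definition}[\bf Isometric Full Octagon]
An \emph{isometric full octagon} in $\DP$ is a set of lines which, together with all points on them, forms a generalised octagon whose collinearity distance is $d$.
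\end{definition}

Put $o=\langle e_1,\dots,e_4\rangle$. For $i=1,2,3$, let $N_i$ be the line through $o$ spanned by the $e_j$ with $1\le j\le4$ and $j\ne i$. We aim at the following statement.

\begin{theorem}\label{Thm:Free}
The space $\DP$ contains an isometric full octagon if, and only if, $\K$ is infinite. In that case there is one that contains $N_1,N_2,N_3$ and has no finite suboctagon.
\end{theorem}

We dispose of the finite fields first.

\begin{lemma}\label{Lem:Finite}
If $|\K|=q<\infty$, then $\DP$ contains no isometric full octagon.
\end{lemma}
\begin{proof}
Suppose there is one, of order $(q,t)$. It has $v=(1+q)(1+qt)(1+q^2t^2)$ points. By the theorems of Feit--Higman and Higman \cite[Section~1.7]{VM}, $2qt$ is a square and $q\le t^2$. In particular $t\ne q$.

If a hex meets the octagon, then the points and lines of the octagon in that hex form a tree in the incidence graph, by (D2). In a tree, the number of points plus the number of lines exceeds the number of flags by $1$. Put $k=q^2+q+1$. Each line lies in $k$ hexes and each point in $1+qk$. Summing over all hexes, the number of hexes meeting the octagon is
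\[m=v(1+qk)+\frac{v(t+1)}{q+1}k-v(t+1)k=v\Bigl(1+(q-t)\frac{qk}{q+1}\Bigr).\]
If $t>q$, this is negative. If $t<q$, then $m>vq^2>q^6t^3\ge2q^7$. But there are only $(q^8-1)/(q-1)<2q^7$ hexes.
\end{proof}

From now on $\K$ is infinite. We carry out the free completion of Tits \cite{Tits77} inside $\DP$. The difficulty is to keep control of the distances in $\DP$.

\begin{definition}[\bf Admissible Set]
Let $\A$ be a set of lines of $\DP$. The \emph{points of $\A$} are all points on these lines. Let $\delta\geq d$ be the distance, possibly infinite, in the collinearity graph of the resulting geometry. We call $\A$ \emph{admissible} if
\begin{itemize}
\item[(A1)] it contains no ordinary $k$-gon with $k<8$,
\item[(A2)] $\delta(v,w)\le4$ implies $\delta(v,w)=d(v,w)$,
\item[(A3)] a hex containing two points $v,w$ of $\A$ with $\delta(v,w)\ge5$ contains no third point of $\A$.
\end{itemize}
\end{definition}

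\begin{lemma}\label{Lem:Admissible}
Let $\A$ be admissible and let $v,w$ be points on lines $N,N'\in\A$, respectively.
\begin{itemize}
\item[$(i)$] If $d(v,w)\le2$, then $\delta(v,w)=d(v,w)$.
\item[$(ii)$] If $\delta(v,w)\ge5$, then $N$ and $N'$ are opposite.
\end{itemize}
\end{lemma}
\begin{proof}
If a hex contains $N$ and a point $w'$ of $\A$, then (A3) and (A2) give $\delta(v,w')=d(v,w')\le3$. In $(i)$ we have $N\cap w\ne0$, so this applies with $w'=w$. If $N$ and $N'$ are not opposite, it applies with some $w'$ on $N'$, and then $\delta(v,w)\le4$.
\end{proof}

For the next two lemmas, fix an admissible set $\A$ with $|\A|<|\K|$, and points $p,p'$ of $\A$ with $d(p,p')\le3$ and $\delta(p,p')\ge5$. By Lemma~\ref{Lem:Admissible}$(i)$, $h=p\cap p'$ is a $1$-space. By (A3), $p$ and $p'$ are the only points of $\A$ in $H_h$.

The bilinear form gives a non-degenerate pairing between $p/h$ and $p'/h$. Let $\mathcal F$ be the variety of pairs $(a,b)$ of perpendicular $2$-spaces with $h\subset a\subset p$ and $h\subset b\subset p'$. This is the flag variety of a projective plane. It is irreducible, with an affine $3$-space as a dense open subset. Each $(a,b)\in\mathcal F$ gives lines
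\[L_1=p\cap b^\perp,\qquad L_2=a+b,\qquad L_3=p'\cap a^\perp,\]
which form a shortest path from $p$ to $p'$ in $H_h$. By (D1), the distance between two points on these lines is the number of steps between them along the path. If $z$ is $1$, $2$ or $3$ steps from $p$, then $z\cap p$ equals $L_1$, $a$ or $h$, respectively. We call the points of $\A$ \emph{old}, and the points of $L_1,L_2,L_3$ other than $p,p'$ \emph{new}. No new point is old.

\begin{lemma}\label{Lem:Generic}
The pair $(a,b)$ can be chosen so that the following hold.
\begin{itemize}
\item[(G1)] For each old point $w\ne p,p'$ and each $F\in\{h,a,L_1\}$, the subspaces $F$ and $w\cap p$ span $p$ or meet trivially. The same holds for $p'$ and $F\in\{h,b,L_3\}$.
\item[(G2)] If a hex contains an old point and a new point, but neither $p$ nor $p'$, then it contains exactly one old and exactly one new point.
\end{itemize}
\end{lemma}
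\begin{proof}
Dimensions and Zariski closures are taken over the algebraic closure of $\K$. A non-zero polynomial vanishes identically on only finitely many hyperplanes $x_1=\lambda$. Choosing coordinates one at a time, we see that $\K^3$ is not covered by fewer than $|\K|$ proper closed sets. So it suffices to confine the bad pairs to fewer than $|\K|$ proper closed subsets of $\mathcal F$.

By (D1), each line of $\A$ contributes at most two subspaces $w\cap p$ to (G1), and none of these contains $h$. For each of them, (G1) holds as soon as the flag $(a/h,L_1/h)$ is in general position with respect to its image in $p/h$. The same applies to $p'$. This takes care of (G1).

Now let $H_c$ be a hex as in (G2). It contains a new point, so $c\perp h$. Let $w$ be an old point of $H_c$ and let $N\in\A$ pass through $w$. We claim that $h\not\perp N$. Otherwise $N$ meets $H_h$, say in $p$. Then the $3$-space $w\cap h^\perp$ equals $N$, so $c\subseteq N\subseteq p$, a contradiction. Hence $N_h=N\cap h^\perp$ is a $2$-space not containing $h$. There are two ways in which (G2) can fail.

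\textbf{Case 1.} \emph{The hex $H_c$ contains two new points.}\\
By (D2) it contains one of the lines $L_i$. This is $L_2$, as $p,p'\notin H_c$. So $c$ is spanned by $x+y$ with $x\in a\setminus h$ and $y\in b\setminus h$. Let $\varphi\colon p/h\to N_h^*$ and $\psi\colon p'/h\to N_h^*$ be the linear maps given by the bilinear form. Since $c\perp N$, we have
\[\varphi(x)+\psi(y)=0.\]
A vector of $N_h$ perpendicular to $p$ and $p'$ lies in $h$, so is zero. Thus the images of $\varphi$ and $\psi$ together span $N_h^*$. If $\varphi=0$, then $\psi\ne0$ and $\psi(b/h)=0$, which is a proper closed condition on $(a,b)$. The case $\psi=0$ is symmetric. Otherwise the bilinear form $(x,y)\mapsto\varphi(x)\wedge\psi(y)$ on $p/h\times p'/h$ has rank $1$ or $2$. It is then not a multiple of the non-degenerate pairing, so it does not vanish on all perpendicular pairs. In each case $(a,b)$ lies in a proper closed set depending only on $N$.

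\textbf{Case 2.} \emph{The hex $H_c$ contains a second old point $w'$.}\\
By (A2), $\delta(w,w')\ne4$. If $\delta(w,w')\le3$, then by (A2) and (D2) we can choose $N$ inside $H_c$, so $c$ lies on the projective line $N_h$. If $\delta(w,w')\ge5$, then $c$ lies on the conic of two opposite lines of $\A$, by Lemma~\ref{Lem:Admissible}$(ii)$. So $c$ lies on one of fewer than $|\K|$ curves, which do not depend on $(a,b)$.

Fix a singular $c\perp h$ contained in neither $p$ nor $p'$. The pairs $(a,b)$ for which $c$ is perpendicular to some $L_i$ form a set of dimension at most $1$. Indeed, $c\perp L_1$ forces $L_1=p\cap c^\perp$, and similarly for $L_3$. The condition $c\perp L_2$ confines $a/h$ and $b/h$ to $2$-spaces of $p/h$ and $p'/h$, between which the pairing is not zero. As $c$ runs over one of the curves, the bad pairs therefore fill a set of dimension at most $2$, whose closure is proper.
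\end{proof}

\begin{lemma}\label{Lem:Extend}
With $(a,b)$ as in Lemma~\emph{\ref{Lem:Generic}}, the set $\A'=\A\cup\{L_1,L_2,L_3\}$ is admissible.
\end{lemma}
\begin{proof}
Let $\delta'$ be the distance function of $\A'$. An ordinary polygon using one of the $L_i$ uses all three, together with a path of $\A$ from $p$ to $p'$. This gives (A1).

For (A2), take a shortest path of length at most $4$ in $\A'$. We may assume that it uses lines of $\A$ as well as lines $L_i$. Up to symmetry, it then runs from a point $z$ to $p$ along $i\ge1$ of the added lines, and continues to a point $w$ along $j\ge1$ lines of $\A$. Here $w\ne p,p'$ and $j=d(p,w)$. The dimensions of $z\cap p$ and $w\cap p$ add up to $8-i-j\ge4$, so these subspaces span $p$ by (G1). Now (D3) gives $d(z,w)=i+j$.

Suppose that $H_c$ violates (A3) for $\A'$. Since $\delta\ge\delta'$ on old points, $H_c$ contains a new point. Any two points on the added lines satisfy $\delta'\le3$, so $H_c$ also contains an old point other than $p,p'$. In particular $c\ne h$. By (G2) and symmetry we may assume $p\in H_c$, and then $p'\notin H_c$. Let $z$ be any new point and $w\ne p$ any old point of $H_c$. Both $z\cap p$ and $w\cap p$ contain $c$, so (G1) gives $d(z,p)+d(w,p)\le3$. Hence both distances are at most $2$. By Lemma~\ref{Lem:Admissible}$(i)$, all points of $\A'$ in $H_c$ have $\delta'$-distance at most $2$ from $p$. No two of them then satisfy $\delta'\ge5$, a contradiction.
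\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{Thm:Free}}]
By Lemma~\ref{Lem:Finite} we may take $\kappa=|\K|$ infinite. The line $N_0=\langle f_1-f_4,f_2-f_4,f_3-f_4\rangle$ is opposite each of $N_1,N_2,N_3$, because $N_0^\perp\cap o=\langle e_1+\dots+e_4\rangle$. A hex meeting $N_0$ and $N_1\cup N_2\cup N_3$ thus contains none of the four lines, and by (D2) it contains just two of their points. So $\A_0=\{N_0,N_1,N_2,N_3\}$ satisfies (A3). It clearly satisfies (A1) and (A2).

List the pairs of points of $\DP$ in a sequence of length $\kappa$ in which each pair occurs cofinally often. At stage $\beta<\kappa$, if the $\beta$-th pair consists of points of $\A_\beta$ with $d\le3$ and $\delta\ge5$, let $\A_{\beta+1}$ be given by Lemma~\ref{Lem:Extend}. Otherwise put $\A_{\beta+1}=\A_\beta$. Take unions at limit stages. Admissibility passes to unions of chains, and $|\A_\beta|<\kappa$ for $\beta<\kappa$. In the final set $\Oct=\A_\kappa$, the inequality $d(v,w)\le3$ implies $\delta(v,w)=d(v,w)$.

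By (D1), each line of $\Oct$ has a point at $\delta$-distance at most $3$ from any given point of $\Oct$. Hence $\delta\le4$, so $\delta=d$, and the incidence graph has diameter at most $8$. Its girth is at least $16$ by (A1). The lines $N_0$ and $N_1$ are at distance $8$ and are joined by several shortest paths, so there is a $16$-cycle.

We check thickness. Every vertex is at distance $8$ from some vertex of that cycle, and vertices at distance $8$ have equal valency. So all valencies are at least $2$. It follows that two neighbours of a vertex of valency at least $3$ are at distance $8$ from a common vertex, and so have equal valency. The adjacent vertices $o$ and $N_1$ have valency at least $3$, and by connectedness so do all vertices. Thus $\Oct$ is an isometric full octagon.

Finally, suppose $\Oct$ has a finite suboctagon, and let $L$ be one of its lines that was added last. At the stage when $L$ was added, it met the other lines in only two points. This contradicts the thickness of the suboctagon.
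\end{proof}

\section{Moufang and non-Moufang polygons}\label{Sec:Main}

We now assemble the main results.

\begin{proof}[Proof of Theorem~\emph{\ref{A}}]
By Theorem~\ref{Thm:Elation}, $\Gamma$ is Moufang. Let $X$ be its image in $|\Delta|$. For a root $\alpha$ of $\Gamma$ with centre $p$, let $\widehat U_\alpha$ be the group of elements of $U_p$ that preserve $X$ and induce a root elation for $\alpha$. Restriction to $X$ is injective on $\widehat U_\alpha$, since $U_p$ acts freely on the antipodes of $p$. The image is transitive on the apartments of $\Gamma$ containing $\alpha$, so it is the whole root group.

The group $\widehat G$ generated by all $\widehat U_\alpha$ therefore maps onto the little projective group of $\Gamma$. Let $g$ lie in the kernel. It fixes $X$ pointwise, so it normalises each $\widehat U_\alpha$. For $u\in\widehat U_\alpha$, the elements $u$ and $gug^{-1}$ agree on $X$ and are thus equal. Hence $g$ is central in $\widehat G$.
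\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{B}}]
Irreducible buildings of rank at least $3$ are Moufang, so one implication follows from Theorem~\ref{A}. For the other we use three standard sources of convex embeddings, which may be composed.

First, a subpolygon is convexly embedded, by Lemma~\ref{Lem:Local}. Second, let $\Gamma$ be the residue of a simplex $F$ of $\Delta$. The union of the apartments through $F$ and a fixed opposite simplex is convex, and it is the spherical join of a sphere with $|\Gamma|$. So $\Gamma$ embeds convexly. Third, let a generalised $n$-gon $\Gamma$ be the fixed point building of a descent group of $\Delta$ \cite{MPW}. The fixed points in $|\Delta|$ then form a copy of the incidence graph of $\Gamma$ in which each apartment is a great circle cut into $2n$ equal edges. This is again a convex embedding.

By the classification \cite[Chapters~17 and~41]{TW}, every Moufang polygon appears, up to duality, in the following list.
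\begin{itemize}
\item Planes over skew fields and over octonion division algebras. These are residues in types $\mathsf{A_3}$ and $\mathsf{F_4}$, respectively.
\item Quadrangles of involutory, quadratic form or pseudo-quadratic form type. These are residues in polar spaces of rank $3$.
\item Indifferent quadrangles. These are subquadrangles of symplectic quadrangles, which belong to the previous item.
\item Quadrangles of type $\mathsf{F_4}$. These are fixed by an involution of a building of type $\mathsf{F_4}$ \cite{MVM}.
\item Split and mixed hexagons. These are subhexagons of split Cayley hexagons, which are fixed by a triality in type $\mathsf{D_4}$.
\item The remaining quadrangles and hexagons. These arise by Galois descent from types $\mathsf{D_4}$, $\mathsf{E_6}$, $\mathsf{E_7}$ and $\mathsf{E_8}$.
\item Ree-Tits octagons. These are fixed by a polarity in type $\mathsf{F_4}$ \cite[Theorem~2.5.2]{VM}.\qedhere
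\end{itemize}
\end{proof}

We give three applications. Let $V$ be a vector space of finite dimension at least $3$ over a skew field. A \emph{weight function} is a map $\nu\colon V\setminus\{0\}\to\mathbb R$ for which there is a basis $(v_i)$, called \emph{adapted}, such that $\nu(\sum\lambda_iv_i)=\min\{\nu(v_i):\lambda_i\ne0\}$. Any two weight functions have a common adapted basis, and the numbers $\operatorname{tr}\nu=\sum\nu(v_i)$ and $\langle\nu,\mu\rangle=\sum\nu(v_i)\mu(v_i)$ do not depend on its choice. The weight functions of trace $0$ and norm $1$ form the metric realisation of the building of $V$, with $\cos\angle(\nu,\mu)=\langle\nu,\mu\rangle$.

\begin{corollary}\label{Cor:Linear}
Attach to each vertex $x$ of a generalised $n$-gon $\Gamma$ a weight function $\nu_x$ on $V$, not all of them zero. Suppose that, for any two distinct neighbours $x,z$ of a vertex $y$, there is a basis adapted to $\nu_x$, $\nu_y$ and $\nu_z$ on which
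\[\nu_x+\nu_z=2\cos(\pi/n)\,\nu_y.\]
Then $\Gamma$ is Moufang.
\end{corollary}
\begin{proof}
Put $c=\cos(\pi/n)$, and let $\ell$ be either $\operatorname{tr}$ or $\langle\,\cdot\,,\nu_y\rangle$. Then $\ell(\nu_x)+\ell(\nu_z)=2c\,\ell(\nu_y)$. As $y$ has at least three neighbours, $\ell(\nu_x)=c\,\ell(\nu_y)$ for each of them. Interchanging $x$ and $y$ shows that all traces vanish and all norms are equal. After scaling, adjacent vertices are at distance $\pi/n$, and the displayed relation says that $\nu_x,\nu_y,\nu_z$ follow one another on a great circle. Apply Lemma~\ref{Lem:Local} and Theorem~\ref{A}.
\end{proof}

For full embeddings in metasymplectic spaces, the next statement is contained in \cite{PVMhex}.

\begin{corollary}\label{Cor:Hex}
Let a generalised hexagon be embedded, not necessarily fully, in a metasymplectic space or in a long root geometry of type $\mathsf{E_6}$, $\mathsf{E_7}$ or $\mathsf{E_8}$. If points at distance $2$ in the hexagon are special, then the hexagon is Moufang and its root elations extend to the ambient geometry.
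\end{corollary}
\begin{proof}
In the ambient building, a line is the midpoint of any two of its points, which are at distance $\pi/3$. Special points are at distance $2\pi/3$, so a point collinear to both is their midpoint. Hence Lemma~\ref{Lem:Local} applies with $n=6$.
\end{proof}

\begin{corollary}\label{Cor:Oct}
Let a generalised octagon $\Oct$ be embedded, not necessarily fully, in a metasymplectic space. Assign a symp $x^\theta$ to each point $x$ of $\Oct$ and a plane $L^\theta$ to each line $L$ of $\Oct$. Suppose that
\begin{itemize}
\item $L\subseteq L^\theta\subseteq x^\theta$ for each flag $(x,L)$ of $\Oct$,
\item $x^\theta\ne y^\theta$ for distinct points $x,y$ on a line of $\Oct$,
\item distinct lines $L,M$ of $\Oct$ through a point $x$ are not coplanar, and $L^\theta\cap M^\theta=\{x\}$.
\end{itemize}
Then $\Oct$ is a Ree-Tits octagon or the dual of one, and its root elations extend to the metasymplectic space.
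\end{corollary}
\begin{proof}
Let $\tilde x$ and $\tilde L$ be the midpoints of the edges $\{x,x^\theta\}$ and $\{L,L^\theta\}$ of the building. The diagram symmetry of the Coxeter complex of type $\mathsf{F_4}$ fixes a great circle, which the walls cut into $16$ equal arcs. For a flag $(x,L)$, the geodesic from $\tilde x$ to $\tilde L$ is such an arc, so has length $\pi/8$. By symmetry it leaves each of the two edges at a right angle, towards the centre of the chamber determined by $\{x,L,L^\theta,x^\theta\}$ in the residue of that edge. The last two hypotheses say that distinct flags on $L$, or on $x$, determine opposite chambers of that residue. So Lemma~\ref{Lem:Local} and Theorem~\ref{A} apply. The Moufang octagons are the Ree-Tits octagons and their duals \cite{TW}.
\end{proof}

\begin{remark}
Corollary~\ref{Cor:Oct} needs neither fullness nor density. Unlike the theorems of \cite{PVM}, it does not produce a polarity, and the ambient space need not have one.
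\end{remark}

It remains to place the octagons of Section~\ref{Sec:DPS} in a metasymplectic space. The copy of $\DP$ in the next lemma is the tropical circle geometry of \cite{DSV}. We include a short proof.

\begin{lemma}\label{Lem:Tropic}
The dual polar space $\DP$ embeds fully in $\mathsf{F_{4,4}}(\K)$ in such a way that points at distance $1$, $2$, $3$, $4$ are collinear, symplectic, special, opposite, respectively.
\end{lemma}
\begin{proof}
Write the roots of $\mathsf{F_4}$ as $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The root groups of the first two families generate a subgroup $B$ of type $\mathsf{B_4}$, which acts on $\DP$. The stabiliser in $B$ of the point $v=\frac12(1,1,1,1)$ of $\mathsf{F_{4,4}}(\K)$ is the maximal parabolic subgroup fixing a singular $4$-space. So the orbit $Bv$ is identified with the point set of $\DP$.

Any two points of this orbit can be moved by $B$ into the set of sixteen points $\frac12(\pm1,\pm1,\pm1,\pm1)$. There $d$ counts the differing signs, and the inner product is $1-d/2$. This gives the stated mutual positions. In both geometries, the line through $v$ and $v'=\frac12(1,1,1,-1)$ consists of $v$ and the orbit of $v'$ under the root group of $\epsilon_4$. As $B$ is transitive on the lines of $\DP$, the embedding is full.
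\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{C}}]
Let $\Oct$ be the octagon of Theorem~\ref{Thm:Free}. By Lemma~\ref{Lem:Tropic}, it is fully and pseudo-isometrically embedded in $\mathsf{F_{4,4}}(\K)$.

A symp containing $N_1$ and $N_2$ contains the symplectic points $\langle f_1,e_2,e_3,e_4\rangle$ and $\langle e_1,f_2,e_3,e_4\rangle$, and hence their common neighbour $\langle f_1,f_2,e_3,e_4\rangle$. This last point is special to the point $\langle e_1,e_2,f_3,e_4\rangle$ of $N_3$. So no symp contains all lines of $\Oct$ through $o$, and the embedding is not polarised.

Every Moufang octagon has a finite suboctagon, obtained by restricting the coordinates in \cite[Chapter~16]{TW} to the prime field $\mathbb F_2$. Since $\Oct$ has none, it is not Moufang.
\end{proof}

\begin{remark}
By Theorem~\ref{A}, the octagons of Theorem~\ref{C} have no convex embedding in any Moufang building, although their points have the same mutual positions as those of a naturally embedded Ree-Tits octagon. Lemma~\ref{Lem:Finite} excludes such examples in $\mathsf{DQ}(8,q)$. Whether every pseudo-isometric embedding in a finite metasymplectic space is polarised is left open.
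\end{remark}

\end{document}
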